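\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RS}{\widehat{\mathbb{C}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Shapes of slices of Fatou--Bieberbach domains]{Sliding automorphisms and shapes of slices of Fatou--Bieberbach domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a proper subdomain of the plane which contains a curve tending to infinity is the intersection of a complex line with a Runge Fatou--Bieberbach domain in $\CC^2$ if and only if it is simply connected. The intersection of the line with the boundary can be prescribed at the same time. In particular, it can be a real straight line, which answers a question of Rosay and Rudin for circles through the point at infinity. We also prove that every plane domain is such an intersection up to a set of zero area, if the Runge property is not required.
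\end{abstract}

\maketitle

\section{Introduction}

The problem of describing how a Fatou--Bieberbach domain can meet a complex line goes back to Rosay and Rudin \cite{RR}. Recall that a \textit{Fatou--Bieberbach domain} is a proper subdomain $\Omega$ of $\CC^2$ which is biholomorphic to $\CC^2$. Rosay and Rudin asked whether the intersection of $\Omega$ with a line can be nonempty and connected, and whether a line can meet $\partial\Omega$ in a circle. Building on the work of Stens{\o}nes \cite{STE}, Globevnik showed that many shapes occur approximately.

\begin{theorem}[Globevnik \cite{GLO}]
\label{thmGlo}
Let $U\subset\CC$ be a bounded open set with $C^1$ boundary and connected complement. Then there are Fatou--Bieberbach domains $\Omega$ such that $\Omega\cap X$ is an arbitrarily small $C^1$ perturbation of $U$.
\end{theorem}

\noindent Here and throughout, $X:=\CC\times\{0\}$, and plane sets are identified with subsets of $X$. We call $\Omega\cap X$ the \textit{slice} of $\Omega$.

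Wold \cite{WOL} later constructed a Fatou--Bieberbach domain whose slice has the unit disk as a connected component. This answers the question about circles as far as one component is concerned. Note, however, that neither result prescribes the slice itself. In Theorem \ref{thmGlo} the boundary is perturbed at each step of an infinite process, while Wold's construction keeps a circle out of $\Omega$ but leaves room for further components. As far as we know, it has remained open whether the whole slice of a Fatou--Bieberbach domain in $\CC^2$ can be a domain bounded by a given curve, or even by some real-analytic curve.

Our main result solves this problem for all domains from which the point at infinity is accessible, with no regularity assumption.

\begin{theorem}
\label{mainthm1}
Let $U\subsetneq\CC$ be a simply connected domain which contains a curve tending to $\infty$. Then there is a Runge Fatou--Bieberbach domain $\Omega\subset\CC^2$ such that
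$$\Omega\cap X=U,\qquad \partial\Omega\cap X=\partial U.$$
\end{theorem}

Simple connectivity is necessary, since a pseudoconvex Runge domain contains the polynomial hull of each of its compact subsets. Moreover, every domain with nonempty boundary has an accessible boundary point, which a M\"obius transformation sends to $\infty$. We therefore obtain the following.

\begin{corollary}
\label{cor}
Every simply connected domain in the Riemann sphere $\RS$ with more than one boundary point is M\"obius equivalent to the slice of a Fatou--Bieberbach domain in $\CC^2$. For every Jordan curve $\Gamma\subset\RS$ through $\infty$, there is a Fatou--Bieberbach domain $\Omega\subset\CC^2$ whose slice is a prescribed side of $\Gamma$ and which satisfies $\partial\Omega\cap X=\Gamma\setminus\{\infty\}$.
\end{corollary}

In particular, the slice can be a half-plane and $\partial\Omega\cap X$ can be a straight line, that is, a circle through $\infty$.

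The proof of Theorem \ref{mainthm1} rests on the following result, which moves the complement of $U$ away from any compact set.

\begin{theorem}
\label{mainthm2}
Let $U$ be as in Theorem \ref{mainthm1} and let $E:=X\setminus U$. Let $K\subset\CC^2$ be a polynomially convex compact set disjoint from $E$. Then for every compact set $B\subset\CC^2$ and every $\epsilon>0$, there is a holomorphic automorphism $\Theta$ of $\CC^2$ such that
$$|\Theta-\id|<\epsilon \ \text{ on } K,\qquad \Theta(E)\cap B=\emptyset.$$
\end{theorem}

The theory of Anders\'en--Lempert \cite{AL} and Forstneri\v{c}--Rosay \cite{FR} controls automorphisms on compact sets. Control on certain unbounded totally real sets was obtained in \cite{KW} and \cite{FW1}. Our set $E$, on the other hand, usually has interior points in $X$, so that a holomorphic deformation of $E$ cannot be cut off. We deal with this by sliding all of $E$ along $X$ in many small steps, using a rational vector field whose pole lies in the complement of the moving set. Each step is carried out by an explicit automorphism, obtained by shifting the pole to infinity. The displacement of $K$ caused by the step is then undone by an automorphism which fixes $X$ pointwise.

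This method needs the curve to infinity, and we do not settle whether the whole slice can be a bounded round disk. For arbitrary domains we prove the following weaker statement. By a \textit{Jordan disk} we mean the closure of a bounded Jordan domain.

\begin{theorem}
\label{mainthm3}
Let $U\subset\CC$ be any domain and let $Q\subset U$ be a Jordan disk. Then there is a Fatou--Bieberbach domain $\Omega\subset\CC^2$ such that
$$Q\subset\Omega\cap X\subset U,\qquad \overline{\Omega}\cap X=\overline{U},$$
and $U\setminus\Omega$ has zero area.
\end{theorem}

Thus the closure of a Fatou--Bieberbach domain in $\CC^2$ can meet a line exactly in a closed round disk, with almost every point of the disk belonging to the domain.

Here is an outline of the paper. Section \ref{sec2} collects the facts that we need about polynomial convexity and flows. The sliding automorphisms are constructed in Section \ref{sec3} and used in Section \ref{sec4} to prove Theorem \ref{mainthm2}. We deduce Theorem \ref{mainthm1} in Section \ref{sec5}. Finally, Section \ref{sec6} deals with Theorem \ref{mainthm3}.

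\section{Preliminaries from several complex variables}
\label{sec2}

The material in this section is essentially standard. We use the theorems of Runge and Oka--Weil, as well as Cartan's extension theorem, for which we refer to \cite{HOR}.

We write $(z,w)$ for the coordinates on $\CC^2$ and put $\pi(z,w):=z$ and $Y:=\{0\}\times\CC$. The open ball of radius $r$ centered at the origin of $\CC^2$ is denoted by $\BB(r)$, and open disks by $\DD(a,r)$. All automorphisms are holomorphic automorphisms of $\CC^2$.

A compact plane set is \textit{full} if its complement is connected. A finite disjoint union of full sets is full, and so is the slice of a polynomially convex compact set. Recall also that a polynomially convex compact set has a basis of polynomially convex compact neighborhoods and a basis of Stein neighborhoods.

\begin{lemma}
\label{lemExt}
Let $A\subset\CC^2$ be a polynomially convex compact set, let $O\subset\CC$ be an open set containing $A\cap X$, and let $\epsilon>0$. Then there is $\eta>0$ with the following property. If $v$ is a rational function with no poles in $\pi(A)$ and $|v|<\eta$ on $O$, then there is a polynomial $q$ such that
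$$|v(z)+w\,q(z,w)|<\epsilon \qquad ((z,w)\in A).$$
\end{lemma}

\begin{proof}
Let $D$ be a Stein neighborhood of $A$ with $D\cap X\subset O$. The restriction map $\mathcal{O}(D)\to\mathcal{O}(D\cap X)$ is surjective by Cartan's theorem, hence open by the open mapping theorem for Fr\'echet spaces. Thus, if $\eta$ is small, every $v$ as in the statement agrees on $D\cap X$ with some $h\in\mathcal{O}(D)$ satisfying $|h|<\epsilon/2$ on $A$. The function $(h(z,w)-v(z))/w$ is holomorphic near $A$, and it suffices to approximate it on $A$ by a polynomial $q$.
\end{proof}

\begin{lemma}
\label{lemHull}
Let $A\subset\CC^2$ be a polynomially convex compact set and let $S\subset X$ be a full compact set containing $A\cap X$. Then $A\cup S$ is polynomially convex.
\end{lemma}

\begin{proof}
Let $x=(z_0,w_0)\notin A\cup S$. If $w_0\neq0$, take a polynomial $p$ with $p(x)=1$ and $|p|<1$ on $A$. For large $n$, the modulus of $wp^n$ at $x$ exceeds its maximum on $A\cup S$.

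If $w_0=0$, take a polynomial $p$ in one variable with $p(z_0)=1$ and $|p|<1/2$ on a neighborhood $O$ of $S$. By Lemma \ref{lemExt}, for large $n$ there is a polynomial $p(z)^n+wq(z,w)$ of modulus less than $1/2$ on $A$. It also has modulus less than $1/2$ on $S$, and it equals $1$ at $x$.
\end{proof}

\begin{definition}
Two compact sets $A_0,A_1\subset\CC^2$ are \textit{separated} if there is an entire function $h$ with $|h|<1/3$ on $A_0$ and $|h-1|<1/3$ on $A_1$.
\end{definition}

This property is invariant under automorphisms and passes to small compact neighborhoods of $A_0$ and $A_1$. By the Oka--Weil theorem, it holds if the two sets are disjoint and their union is polynomially convex. Composing $h$ with polynomials given by Runge's theorem, we see that if $A_0$ and $A_1$ are separated, then the function equal to $0$ on $A_0$ and to $1$ on $A_1$ is a uniform limit of polynomials.

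We now turn to flows. We denote by $\exp(tW)$ the time-$t$ map of a holomorphic vector field $W$, and call $W$ \textit{complete} if its flow is defined everywhere for all complex times. The following is the basic principle of Anders\'en--Lempert theory, see \cite[Section 4.8]{FOR} and \cite{VAR}.

\begin{theorem}
\label{thmAL}
Let $W$ belong to the Lie algebra generated by a family of complete holomorphic vector fields on $\CC^2$. If the flow of $W$ is defined on a compact set $A$ for all times in $[0,t]$, then $\exp(tW)$ is a uniform limit on $A$ of compositions of flows of members of the family.
\end{theorem}

The next lemma is a form of a result of Varolin \cite{VAR}. We give the short computation.

\begin{lemma}
\label{lemFlow}
Let $W$ be a polynomial vector field whose flow is defined on a compact set $A$ for all times in $[0,t]$.
\begin{enumerate}[\rm(i)]
\item If $W$ vanishes on $X$, then $\exp(tW)$ is a uniform limit on $A$ of automorphisms fixing $X$ pointwise.
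\item If $W-cw\partial_w$ vanishes on $Y$ for some constant $c$, then $\exp(tW)$ is a uniform limit on $A$ of automorphisms mapping $Y$ onto itself.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields $w^k\partial_z$, $zw^k\partial_z$ and $z^jw\partial_w$, where $k\geq1$ and $j\geq0$, are complete and vanish on $X$. For $j,k\geq1$, we have
\begin{align*}
[z^jw\partial_w,\,w^k\partial_z]&=kz^jw^k\partial_z-jz^{j-1}w^{k+1}\partial_w,\\
[z^{j-1}w\partial_w,\,zw^k\partial_z]&=kz^jw^k\partial_z-(j-1)z^{j-1}w^{k+1}\partial_w.
\end{align*}
The Lie algebra which they generate therefore contains every monomial field divisible by $w$, and (i) follows from Theorem \ref{thmAL}. For (ii), interchange the variables and add the complete field $w\partial_w$, whose flow preserves $Y$, to the family.
\end{proof}

Our domains will be obtained from the following limiting process.

\begin{lemma}
\label{lemLimit}
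For $k\geq0$, let $\Psi_k:\CC^2\to\CC^2$ be injective holomorphic maps, let $r_k$ be positive numbers increasing to $\infty$, let $C_k$ be compact sets and let $Z_k$ be an increasing sequence of closed sets. Suppose that
\begin{equation}
\label{eqLimit}
C_k\subset\Psi_k(\BB(r_k)),\qquad Z_k\cap\Psi_k(\overline{\BB}(r_k))=\emptyset.
\end{equation}
Then there are numbers $\epsilon_k>0$, each depending only on the data of index at most $k$, with the following property. If
\begin{equation}
\label{eqClose}
|\Psi_{k+1}-\Psi_k|<\epsilon_k \ \text{ on } \overline{\BB}(r_k)\qquad(k\geq0),
\end{equation}
then $\Psi_k$ converges locally uniformly to an injective holomorphic map $\Psi$ whose image contains every $C_k$ and misses every $Z_k$. If the maps $\Psi_k$ are automorphisms, then $\Psi(\CC^2)$ is Runge.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem and the Cauchy estimates, there is $\delta_k\in(0,1)$ such that every holomorphic map within $\delta_k$ of $\Psi_k$ on $\overline{\BB}(r_k)$ still satisfies (\ref{eqLimit}) and is injective on $\BB(r_k/2)$. Put $\epsilon_k:=2^{-k-2}\min(\delta_0,\dots,\delta_k)$. Then the limit $\Psi$ exists and is within $\delta_k$ of $\Psi_k$ on $\overline{\BB}(r_k)$ for every $k$, which proves the first assertion.

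If the maps $\Psi_k$ are automorphisms, then $\Psi_k^{-1}\to\Psi^{-1}$ locally uniformly on $\Psi(\CC^2)$. Hence every holomorphic function $h$ on this domain is the limit of the entire functions $h\circ\Psi\circ\Psi_k^{-1}$.
\end{proof}

\section{Sliding automorphisms}
\label{sec3}

An automorphism which maps $X$ to itself is affine on $X$. In this section, we construct automorphisms which imitate a non-affine conformal map on an unbounded part of $X$.

\begin{definition}
Let $H\subset\CC$ be a closed disk and let $F\subset\CC$ be closed. We say that $H$ is \textit{joined to infinity outside} $F$ if $H\cap F=\emptyset$ and there is a curve in $\CC\setminus F$ which starts in $H$ and tends to $\infty$.
\end{definition}

We first recall the classical pole-shifting argument.

\begin{lemma}
\label{lemPole}
Suppose that $H$ is joined to infinity outside $F$, and let $\tau$ be holomorphic on $\CC\setminus H$ with a pole at $\infty$. Then $\tau$ is a uniform limit on $F$ of entire functions.
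\end{lemma}

\begin{proof}
Let $b_0$ be the center of $H$. The Laurent series of $\tau$ about $b_0$ converges uniformly on $F$, so it is enough to approximate a polynomial $R_0$ in $1/(z-b_0)$. We may assume that the curve starts at $b_0$. Choose points $b_1,b_2,\dots$ on it, tending to $\infty$, such that the disks
$$\Delta_n:=\overline{\DD}(b_{n+1},2|b_{n+1}-b_n|)\qquad(n\geq0)$$
miss $F$ and have radius at most $1$. Given $\epsilon>0$, expansion about $b_{n+1}$ yields inductively a polynomial $R_{n+1}$ in $1/(z-b_{n+1})$ with $|R_{n+1}-R_n|<2^{-n-1}\epsilon$ outside $\Delta_n$. Each compact set meets only finitely many of the disks. Hence $R_n$ converges locally uniformly to an entire function, which is within $\epsilon$ of $R_0$ on $F$.
\end{proof}

\begin{proposition}
\label{propSlide}
Let $F\subset X$ be closed, and suppose that the closed disk $H$ is joined to infinity outside $F\cup\overline{\DD}(0,\rho)$. Let $\tau:\RS\setminus H\to\RS$ be univalent with $\tau(\infty)=\infty$, and put
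$$T(z,w):=\left(\tau(z),\frac{w}{\tau'(z)}\right).$$
Let $A\subset\DD(0,\rho)\times\CC$ and $B\subset\CC^2$ be compact sets with $\tau(F)\cap B=\emptyset$. Then for every $\epsilon>0$, there is an automorphism $S$ such that
$$|S-T|<\epsilon\ \text{ on }A,\qquad S(F)\cap B=\emptyset.$$
\end{proposition}

\begin{proof}
For entire functions $f,g$ and a number $n>0$, define
\begin{equation}
\label{eqS}
S(z,w):=\bigl(u,\,n(g(u)-z)\bigr),\qquad u:=f(z)+\frac{w}{n}.
\end{equation}
This is an automorphism: if $S(z,w)=(u,y)$, then $z=g(u)-y/n$ and $w=n(u-f(z))$. We shall take $f$ close to $\tau$ and $g$ close to $\sigma:=\tau^{-1}$.

Choose $R$ with $\pi(B)\subset\DD(0,R)$, and consider the compact sets
$$F_0:=\{z\in F:|\tau(z)|\leq R+1\},\qquad M_0:=\tau\bigl(F_0\cup\overline{\DD}(0,\rho)\bigr).$$
The function $\sigma$ is holomorphic on $\CC\setminus H'$, where $H':=\RS\setminus\tau(\RS\setminus H)$ is a connected compact subset of $\CC$. Take the curve joining $H$ to infinity and keep only the part after its last visit to $H$. The image of this part under $\tau$ accumulates on $H'$, tends to $\infty$ and misses $M_0$. Thus $H'$ lies in the unbounded component of $\CC\setminus M_0$. By Runge's theorem, $\sigma$ is a uniform limit of polynomials on some compact neighborhood $M$ of $M_0$.

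Now, let $T_n$ be the map given by (\ref{eqS}) with $\tau$ and $\sigma$ in place of $f$ and $g$. Since $\sigma'(\tau(z))=1/\tau'(z)$, we have $T_n\to T$ uniformly on $A$ as $n\to\infty$. Fix $n$ so large that
$$\tau(z)+\frac{w}{n}\in\inte(M),\qquad |T_n(z,w)-T(z,w)|<\frac{\epsilon}{2}\qquad((z,w)\in A).$$
Note also that $T_n(z,0)=(\tau(z),0)$, so that the compact set $T_n(F_0)$ misses $B$.

Let $g$ be a polynomial close to $\sigma$ on $M$. By Lemma \ref{lemPole}, we can take $f$ uniformly close to $\tau$ on $F\cup\overline{\DD}(0,\rho)$, and in particular within $1$ of it. If both approximations are good enough, then $S$ is so close to $T_n$ on $A\cup F_0$ that $|S-T|<\epsilon$ on $A$ and $S(F_0)\cap B=\emptyset$. Finally, if $z\in F\setminus F_0$, then the first coordinate of $S(z,0)$ satisfies $|f(z)|>R$, so that $S(z,0)\notin B$.
\end{proof}

\begin{remark}
Formula (\ref{eqS}) is a rescaled version of the composition of shears commonly used to extend an isomorphism between subvarieties to an automorphism, see e.g. \cite{KAL}. What matters for us is that $B$ may be chosen after $\tau$ and $\epsilon$. In other words, the size of the step does not depend on the set to be avoided.
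\end{remark}

\section{Moving a closed subset of the line to infinity}
\label{sec4}

This section contains the proof of Theorem \ref{mainthm2}. Let $U$, $E$ and $K$ be as in its statement.

Fix a polynomially convex compact neighborhood $A$ of $K$ disjoint from $E$. Let $\gamma:[0,\infty)\to U$ be a curve tending to $\infty$. Since $U$ is simply connected, there is a Jordan disk $Q\subset U$ whose interior contains $A\cap X$ and $\gamma(0)$. After discarding an initial part of the curve, we may assume that $\gamma(0)\in\partial Q$ and $\gamma(u)\notin Q$ for $u>0$. Fix $\rho$ such that $\pi(A)\cup Q\subset\DD(0,\rho)$.

Let $\chi$ be a conformal map of $\RS\setminus Q$ onto $\RS\setminus\overline{\DD}(0,1)$ fixing $\infty$, and define
$$\varphi_t:=\chi^{-1}\circ(e^t\chi),\qquad E_t:=\varphi_t(E)\qquad(t\geq0).$$
Thus $\varphi_t$ moves points outwards along the Green lines of $\RS\setminus Q$. It is the flow of $v_0\partial_z$, where
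$$v_0(z):=\frac{\chi(z)}{\chi'(z)}=z+O(1)\qquad(z\to\infty).$$
Since $|\chi|>e^t$ on $E_t$, the closed sets $E_t$ leave every compact set as $t\to\infty$.

We first follow this motion for a short time.

\begin{proposition}
\label{propLocal}
Every $s\geq0$ lies in an interval $I$, relatively open in $[0,\infty)$, with the following property. Let $t<t'$ belong to $I$, let $B\subset\CC^2$ be a compact set disjoint from $E_{t'}$, and let $\epsilon>0$. Then there is an automorphism $\Theta$ such that
$$|\Theta-\id|<3\epsilon\ \text{ on }K,\qquad\Theta(E_t)\cap B=\emptyset.$$
\end{proposition}

\begin{proof}
\textit{Step 1: the pole and the interval.}
The set
$$Q\cup\{|\chi|\leq e^s\}\cup\varphi_s\bigl(\gamma((0,\infty))\bigr)$$
is connected and misses $E_s$. It therefore lies in a single component of $\CC\setminus E_s$, and this component is simply connected because $E_s\cup\{\infty\}$ is connected.

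Choose $u_1>0$ such that $\varphi_s(\gamma(u))\notin\overline{\DD}(0,\rho)$ for $u\geq u_1$, and put $b:=\varphi_s(\gamma(u_1))$. By the above, there is a Jordan disk $J$ disjoint from $E_s$ whose interior contains $Q$ and $b$. Choose $u_2>u_1$ such that $\varphi_s(\gamma(u))\notin J$ for $u\geq u_2$, and put
$$\alpha:=\varphi_s(\gamma([u_1,u_2])),\qquad\beta:=\gamma([u_2,\infty)),\qquad E^+:=E\cup\beta\cup\{\infty\}.$$
Then $E^+$ is a compact subset of $\RS\setminus Q$. Let $H$ and $H^*$ be closed disks disjoint from $E_s\cup\overline{\DD}(0,\rho)$, centered at $b$ and at $\varphi_s(\gamma(u_2))$ respectively.

By compactness, there is $\kappa>0$ such that every map $\psi:E^+\to\RS$ within spherical distance $2\kappa$ of $\varphi_s$ satisfies
\begin{gather*}
\psi(E^+)\cap J=\emptyset,\qquad\psi(E)\cap(H\cup\alpha\cup H^*)=\emptyset,\\
\psi(\beta)\cap\overline{\DD}(0,\rho)=\emptyset,\qquad\psi(\gamma(u_2))\in H^*.
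\end{gather*}
If such a map $\psi$ is continuous, injective and fixes $\infty$, then
\begin{equation}
\label{eqJoin}
H\text{ is joined to infinity outside }\psi(E)\cup\overline{\DD}(0,\rho).
\end{equation}
Indeed, we can follow $\alpha$, then a segment in $H^*$, and then $\psi(\beta)$, which misses $\psi(E)$ by injectivity.

Let $I$ be a relatively open interval containing $s$, of length at most $1$, such that $\varphi_t$ is within spherical distance $\kappa$ of $\varphi_s$ on $E^+$ for all $t\in I$. Now let $t,t',B,\epsilon$ be as in the statement. We may assume that $A$ contains the $4\epsilon$-neighborhood of $K$.

\medskip
\textit{Step 2: a rational vector field.}
The compact set $Q\cup(\RS\setminus\inte(J))$ has connected complement in $\RS$, and this complement contains $b$. The function equal to $-z$ near $Q$ and to $v_0(z)-z$ near $\RS\setminus\inte(J)$ is holomorphic, including at $\infty$. By Runge's theorem, for every $\eta>0$ there is a polynomial $R$ in $1/(z-b)$ such that $v(z):=z+R(z)$ satisfies
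$$|v|<\eta\ \text{ on }Q,\qquad|v-v_0|<\eta\ \text{ on }\CC\setminus J.$$
The field $v\partial_z$ is holomorphic on $\RS\setminus\{b\}$ and vanishes at $\infty$. Let $\tau_x$ denote its time-$x$ map.

The trajectories of $v_0\partial_z$ which start in $\varphi_t(E^+)$ stay in a compact subset of $\RS\setminus J$ up to time $t'-t$. On $\RS\setminus J$, the two fields differ by $O(\eta)$ in the spherical metric. Hence, for small $\eta$, the maps $\tau_x\circ\varphi_t$ with $0\leq x\leq t'-t$ are defined on $E^+$, and they converge to $\varphi_{t+x}$ as $\eta\to0$, uniformly in the spherical metric. They are continuous, injective and fix $\infty$. We can therefore fix $\eta$ and $v$ so that the following conditions hold:
\begin{enumerate}[\rm(i)]
\item $H$ is joined to infinity outside $\tau_x(E_t)\cup\overline{\DD}(0,\rho)$ for $0\leq x\leq t'-t$;
\item $\tau_{t'-t}(E_t)\cap B=\emptyset$;
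\item there is a polynomial $q_1$ with $|v(z)+wq_1(z,w)|<\epsilon/2$ on $A$.
\end{enumerate}
Here (i) comes from (\ref{eqJoin}), condition (ii) from the fact that $B\cap X$ and $E_{t'}\cup\{\infty\}$ are disjoint compact subsets of $\RS$, and (iii) from Lemma \ref{lemExt} with $O=\inte(Q)$.

\medskip
\textit{Step 3: keeping $K$ in place.}
Since $v$ is holomorphic near $\overline{\DD}(0,\rho)$, there is a polynomial $q_2$ with $|w(q_2(z)-v'(z))|<\epsilon/2$ on $A$. Define
$$V:=v(z)\partial_z-v'(z)w\partial_w,\qquad W:=wq_1\partial_z+wq_2\partial_w.$$
Then $|V+W|<\epsilon$ on $A$, the polynomial field $W$ vanishes on $X$, and
$$\exp(xV)(z,w)=\left(\tau_x(z),\frac{w}{\tau_x'(z)}\right).$$

Let $m$ be a large integer, and put $\delta:=(t'-t)/m$, $\tau:=\tau_\delta$ and $T:=\exp(\delta V)$. For large $m$, the map $\tau$ is defined and univalent on $\RS\setminus H$, and
$$\exp(\delta W)\circ T=\id+\delta(V+W)+O(\delta^2)$$
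uniformly on $A$. Since $m\delta\leq1$, we can fix $m$ so large that, when $T$ and $\exp(\delta W)$ are applied alternately $m$ times each to a point of $K$, all the resulting points are within $2\epsilon$ of the initial one. These two maps are uniformly continuous on $A$. Hence there is $\epsilon'>0$ such that
\begin{equation}
\label{eqProduct}
|P\circ S_m\circ\dots\circ P\circ S_1-\id|<3\epsilon\ \text{ on }K
\end{equation}
whenever $|P-\exp(\delta W)|<\epsilon'$ and $|S_j-T|<\epsilon'$ on $A$ for all $j$. By Lemma \ref{lemFlow}(i), we can take $P$ to be an automorphism which fixes $X$ pointwise.

\medskip
\textit{Step 4: the automorphisms $S_j$.}
We choose $S_m,\dots,S_1$ in this order. Put $F_j:=\tau_{j\delta}(E_t)$, so that $F_0=E_t$ and $\tau(F_{j-1})=F_j$. By (ii), the compact set $B_m:=B$ misses $F_m$.

Suppose that $1\leq j\leq m$ and that $B_j$ is a compact set disjoint from $F_j$. Since $P$ fixes $X$ pointwise, the compact set $P^{-1}(B_j)$ is also disjoint from $F_j=\tau(F_{j-1})$. By (i) and Proposition \ref{propSlide}, there is an automorphism $S_j$ such that
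$$|S_j-T|<\epsilon'\ \text{ on }A,\qquad S_j(F_{j-1})\cap P^{-1}(B_j)=\emptyset.$$
Then $B_{j-1}:=(P\circ S_j)^{-1}(B_j)$ is a compact set disjoint from $F_{j-1}$, and the induction continues.

Finally, let $\Theta:=P\circ S_m\circ\dots\circ P\circ S_1$. Then $\Theta^{-1}(B)=B_0$ misses $E_t$, and (\ref{eqProduct}) gives the required estimate on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Fix $B$. Call a time $t\geq0$ \textit{good} if there are automorphisms $\Theta$, arbitrarily close to the identity on $K$, with $\Theta(E_t)\cap B=\emptyset$. All large times are good, since then $E_t\cap B=\emptyset$. We have to show that $0$ is good.

Suppose that $t<t'$ lie in one of the intervals of Proposition \ref{propLocal} and that $t'$ is good. Given $\epsilon>0$, choose $\Theta'$ with $|\Theta'-\id|<\epsilon/2$ on $K$ and $\Theta'(E_{t'})\cap B=\emptyset$. Apply the proposition to the compact set $(\Theta')^{-1}(B)$. We get an automorphism $\Theta''$ such that $\Theta'\circ\Theta''(E_t)$ misses $B$, and we can take it so close to the identity on $K$ that $|\Theta'\circ\Theta''-\id|<\epsilon$ there. Thus $t$ is good.

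By compactness, any interval $[0,t_0]$ has a finite partition in which each pair of consecutive points lies in one of the intervals $I$. Starting from a good time $t_0$ and going backwards, we conclude that $0$ is good.
\end{proof}

\section{Domains which reach infinity}
\label{sec5}

We now prove Theorem \ref{mainthm1}. In order to control $\partial\Omega\cap X$, we must keep out of $\Omega$ not only $E$, but also a neighborhood in $\CC^2$ of each of its interior points. This is the purpose of the next lemma.

\begin{lemma}
\label{lemSqueeze}
Let $K$ and $N$ be separated compact sets, and suppose that $(z,\lambda w)\in N$ whenever $(z,w)\in N$ and $|\lambda|\leq1$. Then for every $\epsilon>0$, there is an automorphism $P$ fixing $X$ pointwise such that
$$|P-\id|<\epsilon\ \text{ on }K,\qquad|P(z,w)-(z,0)|<\epsilon\ \text{ on }N.$$
\end{lemma}

\begin{proof}
Choose $t>0$ such that $e^{-t/2}|w|<\epsilon/2$ on $N$. Let $q$ be a polynomial with $\operatorname{Re}q>1/2$ on $N$, and put $W:=-qw\partial_w$. Along a trajectory of $W$ which starts in $N$, the coordinate $z$ is constant and the derivative of $|w|^2$ is at most $-|w|^2$. The trajectory thus remains in $N$, and at time $t$ it is within $\epsilon/2$ of $(z,0)$.

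Since $K$ and $N$ are separated, we can also take $q$ so small on a fixed neighborhood of $K$ that the flow moves the points of $K$ by less than $\epsilon/2$ up to time $t$. Now apply Lemma \ref{lemFlow}(i) on $K\cup N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm1}]
Let $E:=X\setminus U$. We construct inductively automorphisms $\Psi_k$, radii $r_k\to\infty$, Jordan disks $Q_k\subset U$ whose union is $U$, and numbers $\delta_k>0$. Writing
$$L_k:=\Psi_k(\overline{\BB}(r_k)),\qquad N_k:=\bigcup_{j=1}^k\bigl(E\cap\overline{\DD}(0,j)\bigr)\times\overline{\DD}(0,\delta_j),$$
we require that
\begin{enumerate}[\rm(i)]
\item $L_k\cap X\subset Q_k$;
\item $L_k\cup Q_k$ and $N_k$ are separated;
\item $Q_{k-1}\subset\inte(L_k)$.
\end{enumerate}
These conditions imply (\ref{eqLimit}) with $C_k:=Q_{k-1}$ and $Z_k:=E\cup N_k$. We also require (\ref{eqClose}).

To begin with, let $Q_0\subset U$ be a closed disk of radius $r_0$, let $\Psi_0$ be the translation taking the origin to its center, and let $Q_{-1}$ and $N_0$ be empty.

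Suppose that the construction has been done up to index $k$. By (i) and Lemma \ref{lemHull}, the set $L_k\cup Q_k$ is polynomially convex. Choose a polynomially convex compact neighborhood $K$ of this set which misses $E$ and is separated from $N_k$. Since $\Psi_k$ is onto, there is $r_{k+1}>r_k+1$ such that the interior of $B:=\Psi_k(\overline{\BB}(r_{k+1}))$ contains $K$. Theorem \ref{mainthm2} gives an automorphism $\Theta$, as close to the identity on $K$ as we wish, such that the polynomially convex set $L':=\Theta^{-1}(B)$ misses $E$.

Let $Q_{k+1}\subset U$ be a Jordan disk containing $L'\cap X$ and the $(k+1)$-th member of a fixed compact exhaustion of $U$. The set $F:=E\cap\overline{\DD}(0,k+1)$ is full, because $U$ is connected and unbounded. Hence $Q_{k+1}\cup F$ is full, and $L'\cup Q_{k+1}\cup F$ is polynomially convex by Lemma \ref{lemHull}. It follows that there is an entire function $h$ with
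$$|h|<1/3\ \text{ on }L'\cup Q_{k+1},\qquad|h-1|<1/3\ \text{ on }F.$$
Since $\pi(N_k)\subset F$, Lemma \ref{lemSqueeze} provides an automorphism $P$, fixing $X$ pointwise and as close to the identity on $K$ as we wish, such that $|h\circ P-1|<1/3$ on $N_k$. Define
$$\Psi_{k+1}:=(\Theta\circ P)^{-1}\circ\Psi_k.$$

Then $L_{k+1}=P^{-1}(L')$ has the same slice as $L'$, which gives (i). The function $h\circ P$ separates $L_{k+1}\cup Q_{k+1}$ from $N_k\cup F$, and hence from $N_{k+1}$ if $\delta_{k+1}$ is small. This gives (ii). Lastly, $\Theta\circ P$ can be made arbitrarily close to the identity on a fixed neighborhood of $L_k\cup Q_k$. It then maps $Q_k$ into $K\subset\inte(B)$, which gives (iii), and its inverse is close to the identity on $L_k$, which gives (\ref{eqClose}). This completes the induction.

By Lemma \ref{lemLimit}, we obtain a Runge domain $\Omega$, biholomorphic to $\CC^2$, which contains every $Q_k$ and misses $E$ and every $N_k$. Hence $\Omega\cap X=U$, and in particular $\Omega\neq\CC^2$. Each point of $X\setminus\overline{U}$ is an interior point of some $N_k$ in $\CC^2$. Therefore $\overline{\Omega}\cap X=\overline{U}$, and so $\partial\Omega\cap X=\partial U$.
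\end{proof}

\section{Arbitrary domains}
\label{sec6}

It remains to prove Theorem \ref{mainthm3}. Here we make the complement of $U$ compact by an inversion, at the price of having to omit a line. Similar changes of affine chart appear in \cite{WOL} and \cite{FW2}.

We shall use the elementary fact that a full compact subset of a plane domain $G$ lies in the interior of a Jordan disk contained in $G$. To see this, cover the set by the interiors of finitely many disjoint smooth Jordan disks in $G$ and join these by thin corridors.

\begin{proof}[Proof of Theorem \ref{mainthm3}]
After a translation, we may assume that $0\in U\setminus Q$. Let $E$ and $Q'$ be the images of $\RS\setminus U$ and $Q$ under $z\mapsto1/z$. Then $E$ is a full compact set containing $0$, and $Q'$ is a Jordan disk in $U':=\CC\setminus E$. Put $N:=E\times\overline{\DD}(0,1)$.

It suffices to find a Fatou--Bieberbach domain $\Omega'$ which misses $Y\cup N$ and contains $Q'$ and almost every point of $U'$. Indeed, let $\Omega$ be the image of $\Omega'$ under $(z,w)\mapsto(1/z,w)$. Then $\Omega$ contains $Q$ and almost every point of $U$, and it misses $(\CC\setminus U)\times\overline{\DD}(0,1)$. All the assertions follow.

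We construct biholomorphic maps $\Psi_k$ of $\CC^2$ onto Runge domains contained in $\CC^2\setminus Y$, and radii $r_k=r_0+k$, such that $L_k:=\Psi_k(\overline{\BB}(r_k))$ meets $X$ and is separated from $N$. Note that the image of any closed ball under such a map is polynomially convex.

To start, fix $z_0\in U'\setminus Q'$. The field
$$-\frac{z}{z_0}\bigl((z-z_0)\partial_z+w\partial_w\bigr)$$
vanishes on $Y$, and its time-one map is a strict contraction near the fixed point $(z_0,0)$. By Lemma \ref{lemFlow}(ii), there is an automorphism preserving $Y$ which has an attracting fixed point outside $Y$, with $(z_0,0)$ in its basin. The basin misses $Y$. It is Runge, being an increasing union of images of a ball under automorphisms. Moreover, every basin of an attracting fixed point of an automorphism is biholomorphic to $\CC^2$ \cite[Appendix]{RR}. Let $\Psi_0$ be a biholomorphism onto the basin with $\Psi_0(0)=(z_0,0)$. For small $r_0$, the set $L_0$ misses $Q'$ and is separated from $N$ by a polynomial in $z$.

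Now suppose that $\Psi_k$ has been constructed, and put $B:=\Psi_k(\overline{\BB}(r_{k+1}))$. The origin does not belong to the polynomially convex set $B$, so that some closed ball $B^*$ centered at the origin is separated from $B$. The set $G:=U'\setminus L_k$ is a plane domain, being the complement of two disjoint full sets. It meets $\inte(B)$, because $L_k\cap X$ is a nonempty compact subset of $U'\cap\inte(B)$. Fix $p_1\in G\cap\inte(B)$ and put $p_2:=0$.

If $k=0$, let $D_k:=Q'$. Otherwise, let $D_k$ be a finite union of disjoint closed disks in $G$ such that $G\setminus D_k$ has spherical area less than $1/k$. Choose a Jordan disk $J_1\subset G$ whose interior contains $D_k\cup\{p_1\}$, and then a Jordan disk $J_2$, disjoint from $L_k\cup J_1$, whose interior contains $E$. Let $v_i\partial_z$ be the pullback of the field $-\zeta\partial_\zeta$ under a conformal map of $\inte(J_i)$ onto the unit disk sending $p_i$ to $0$. Replacing $J_i$ by the preimage of a slightly smaller closed disk, we may assume that $v_i$ is holomorphic near $J_i$ and that its flow contracts $J_i$ within itself to $p_i$.

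By Lemma \ref{lemHull}, the set $A:=L_k\cup J_1\cup J_2$ is polynomially convex. Let $V$ be the field equal to $0$ near $L_k$ and to $v_i(z)\partial_z$ near $J_i$. For large $t$, the map $\exp(tV)$ sends $D_k$ into $\inte(B)$ and $E$ into $\inte(B^*)$. Since $A\cap Y=\{0\}$ and $v_2(0)=0$, the field $V/z$ is holomorphic near $A$. By the Oka--Weil theorem, $V$ is thus a uniform limit, on a neighborhood of $A$, of polynomial fields vanishing on $Y$. Lemma \ref{lemFlow}(ii) now gives an automorphism $\Theta$ preserving $Y$, arbitrarily close to the identity on a fixed neighborhood of $L_k$, such that
$$\Theta(D_k)\subset\inte(B),\qquad\Theta(E)\subset\inte(B^*).$$

Next, we move $N$ close to $E$. Let $K$ be a polynomially convex compact neighborhood of $L_k$ which misses $Y$ and is separated from $N$. Choose a polynomial $q_1$ close to $1/z$ on $K$, and then a polynomial $q_2$ close to $1$ on $K$ and to $0$ on $N$. The polynomial $q:=1-zq_1q_2$ equals $1$ on $Y$, and it can be made arbitrarily close to $0$ on $K$ and to $1$ on $N$. The flow of $-qw\partial_w$ fixes $X$ pointwise and behaves as in the proof of Lemma \ref{lemSqueeze}, and Lemma \ref{lemFlow}(ii) applies to it. We obtain an automorphism $P$ preserving $Y$ which is arbitrarily close to the identity on $D_k$ and on a fixed neighborhood of $L_k$, and which maps $N$ into an arbitrarily small neighborhood of $E$. We may therefore assume that
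$$\Theta\circ P(L_k\cup D_k)\subset\inte(B),\qquad\Theta\circ P(N)\subset B^*.$$

Define $\Psi_{k+1}:=(\Theta\circ P)^{-1}\circ\Psi_k$. Its image is a Runge domain which misses $Y$. The set $L_{k+1}=(\Theta\circ P)^{-1}(B)$ is separated from $N$, and its interior contains
$$C_{k+1}:=(L_k\cap X)\cup D_k.$$
Moreover, $\Psi_{k+1}$ can be made as close to $\Psi_k$ on $\overline{\BB}(r_k)$ as we wish.

We can thus apply Lemma \ref{lemLimit} with $C_0:=\emptyset$ and $Z_k:=Y\cup N$. The resulting domain $\Omega'$ misses $Y\cup N$ and contains $Q'$. For every $k\geq1$, the set $U'\setminus\Omega'$ is contained in $U'\setminus C_{k+1}$, whose spherical area is less than $1/k$. Hence $U'\setminus\Omega'$ has zero area, and the proof is complete.
\end{proof}

\end{document}
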